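\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cM}{{\cal M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\begin{titlepage}
\vspace*{30mm}
\begin{center}
{\Large\bf Non-Abelian $\cN=1$ Mirror Pairs\\[2mm] from Branes in $G_2$ Backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{20mm}

\begin{abstract}
We study $N$ D2-branes on the cones that lift intersecting D6-branes.
Loewy and Oz conjectured a non-Abelian $\cN=1$ mirror symmetry for the cone
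over $CP^3$. We show that their quiver has too many vacua for all $N\ge2$, and
we correct the pair. For any cyclic sequence of special Lagrangian planes with
transverse neighbours, we construct an $\cN=1$ quiver whose classical Higgs
branch is the $N$-th symmetric product of the cone. We match it with the Coulomb
branch of a $U(N)$ theory. For the cone over $CP^3$, and for an infinite family
of other cones, parity forbids a quantum superpotential on both sides.
\end{abstract}
\vskip 4cm

\end{titlepage}
\newpage

\section{Introduction}

Brane probes relate special holonomy spaces to gauge theories. In a $G_2$
background the theory on D2-branes has two supercharges and a real
superpotential. Without holomorphy, even its vacua are hard to find when the
gauge group is non-Abelian.

For one probe, Gukov and Tong \cite{GT1,GT2} associated to a set of special
Lagrangian planes a seven-dimensional cone $\cM$ and two Abelian theories. The
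cone is the Coulomb branch of theory $A$ and the Higgs branch of theory $B$. They
left the case of several probes open. For two planes, where $\cM$ is the cone
over $CP^3$, Loewy and Oz \cite{LO} proposed a $U(N)$ theory $A$ and a
$U(N)\times U(N)$ theory $B$, and conjectured that these two branches still
match. Non-Abelian pairs of this type are known with eight supercharges
\cite{dBHOO} and with four \cite{AK}. The $U(N)\times U(N)$ quiver was later
understood in the presence of Chern-Simons terms \cite{ABJM,OP}, and it has been
used to interpret flows on the $Spin(7)$ manifolds $A_8$ and $B_8$
\cite{CGLP,HHO,FMPS}. We know of no test of the conjecture, and of no
non-Abelian $\cN=1$ theory $B$ for more than two planes.

In this letter we will correct the pair of \cite{LO}, establish the matching,
and extend it to any number of planes. We will obtain the following results.
\begin{enumerate}
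\item The quiver of \cite{LO} has a classical Higgs branch of dimension at least
$2N^2+4N+1$ instead of $7N$. The conjecture as stated fails for all $N\ge2$.
\item For any $N$, and any cyclic sequence of $n\ge2$ special Lagrangian planes
with transverse neighbours, there is an explicit $U(N)^n$ theory $B$ whose
classical Higgs branch is $\Sym^N\cM$. If the planes are pairwise transverse it
has no other supersymmetric vacua.
\item The Coulomb branch of the corresponding theory $A$ is
$\Sym^N(\cM\times\RR)$, and no quantum superpotential lifts it. With its dual
photons, the Higgs branch of $B$ is $\Sym^N(\cM\times S^1)$. This branch is also
unlifted whenever the sequence is symmetric under reversal. The cone over $CP^3$
is such a case.
\end{enumerate}
The first two statements are algebraic and will be proved in full. The third is
an effective field theory computation at large expectation values. As in
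\cite{LO}, mirror symmetry means here the matching of the two branches. We do
not compare their metrics or prove that the IR fixed points coincide.

The plan is the following. Section 2 describes the cones. In section 3 we will
examine the proposal of \cite{LO} and define the new theories. In section 4 we
will derive a sum rule and use it to classify the vacua of theory $B$. Section 5
treats the quantum effects in both theories.

\section{Cones from intersecting planes}

Let $V=\RR^6$, and let $v_i:V\to\RR^3$, $i\in\ZZ_n$, $n\ge 2$, be linear
surjections with kernels $L_i$. The quotient of \cite{GT1} can be written as
\be\label{cone}
\cM=\Big\{(x,w_1,\dots,w_n)\in V\times(\CC^2)^n:\
w_i^\dagger\sigma^aw_i=v_i^a(x)\Big\}\Big/U(1)^{n-1}\ .
\ee
Here $\sigma^a$ are the Pauli matrices, and the group multiplies the $w_i$ by
phases whose product is one. Consider the projection $\cM\to V$. Over a point of
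a plane $L_i$ the fiber is a point. Away from the planes, $\cM$ is the tensor
product of $n$ Hopf bundles. Up to the orientation of the circle its Chern class
is
\be\label{chern}
c_1=\sum_i v_i^*[S^2]\ ,
\ee
where $[S^2]$ generates $H^2(\RR^3\setminus0)$.

For special Lagrangian planes, $\cM$ describes the lift of D6-branes on the
$L_i$ and is expected to admit a $G_2$ metric. The metric is known for the cones
over $CP^3$ and $SU(3)/U(1)^2$, which have $n=2$ and $n=3$ \cite{AW}. Only the
topology will be used below.

We complete each $v_i$ to linear coordinates $(u_i,v_i)$ on $V$, and call these
a frame. If a plane is repeated we repeat its frame. A cyclic sequence of frames
will be called a \emph{necklace} if it satisfies three conditions:
\begin{enumerate}
\item[(a)] $L_i\cap L_{i+1}=0$ for all $i$.
\item[(b)] The two-form $\omega=du_i^a\wedge dv_i^a$ does not depend on $i$.
\item[(c)] There is a three-form $\Psi$ on $V$ which in each frame reads
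\be\label{Psi}
\Psi=\epsilon_{abc}\big(\alpha_i\,du_i^a\,du_i^b\,dv_i^c
+\beta_i\,du_i^a\,dv_i^b\,dv_i^c-\gamma_i\,dv_i^a\,dv_i^b\,dv_i^c\big)\ ,
\qquad \alpha_i,\gamma_i>0\ .
\ee
\end{enumerate}
A necklace is \emph{symmetric} if the frames $i$ and $-i$ agree for all $i$.
This is automatic for $n=2$.

The main example is $V=\CC^3$ with $L_i=g_i\RR^3$, $g_i\in SU(3)$, and
$u_i+\ii v_i=g_i^{-1}z$. Then $\omega$ is the K\"ahler form, and
$\Psi=6\im(dz^1dz^2dz^3)$ satisfies (c) with
$(\alpha_i,\beta_i,\gamma_i)=(3,0,1)$. Thus any special Lagrangian planes with
transverse neighbours form a necklace. From pairwise transverse planes
$L_0,\dots,L_m$ we get the symmetric necklace
\be\label{double}
L_0,\,L_1,\dots,L_m,\,L_{m-1},\dots,L_1\ .
\ee

For $n=2$ the pair $(v_1,v_2)$ gives coordinates on $V$, and $\cM=\CC^4/U(1)$ is
the cone over $CP^3$. In this case it is better to complete the frames by
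\be\label{cp3}
u_1=v_1+3v_2\ ,\qquad u_2=-3v_1-v_2\ ,
\ee
since this will make the $Sp(2)$ isometry manifest. Condition (b) holds with
$\omega=3\,dv_2^a\wedge dv_1^a$. The form $\epsilon_{abc}\,dA^adB^bdC^c$ is
symmetric in $A,B,C$, so (c) follows from the polynomial identity
\be
9v_1v_2(v_1+v_2)=u_1^2v_1+u_1v_1^2-2v_1^3=u_2^2v_2-u_2v_2^2-2v_2^3\ .
\ee

We will need one sign for each pair of neighbours. By (a), on $L_{i+1}$ we can
write $u_i=G_iv_i$, and by (b) the matrix $G_i$ is symmetric. Since $\Psi$
vanishes on $L_{i+1}$,
\be
\alpha_i\big((\Tr G_i)^2-\Tr G_i^2\big)+2\beta_i\Tr G_i=6\gamma_i>0\ .
\ee
Therefore $\Tr G_i\ne0$, and we define
\be\label{sign}
s_i=\operatorname{sign}\Tr G_i\ .
\ee
For (\ref{cp3}) we have $s_1=1$ and $s_2=-1$.

\section{The UV field theories}

The supersymmetric vacua of a classical $\cN=1$ theory are the critical points
of its real superpotential, modulo the compact gauge group. There are no
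D-terms.

\subsection{The holomorphic superpotential}

Theory $B$ of \cite{LO} has $\cN=1$ vector multiplets for $U(N)\times U(N)$,
bifundamental chiral fields $A_i,B_k$, and the superpotential of \cite{KW},
\be\label{WLO}
W=\re\ \epsilon^{ij}\epsilon^{kl}\Tr(A_iB_kA_jB_l)\ .
\ee
Its critical set contains the diagonal matrices. It is also invariant under
$GL(N,\CC)\times GL(N,\CC)$, of which only the unitary part is gauged.

Take a diagonal point whose entries $a^r=(A_1,A_2)_{rr}$ are pairwise
non-proportional. Under off-diagonal complex generators $\lambda,\lambda'$,
\be
(\delta A)_{rs}=\lambda_{rs}\,a^s-\lambda'_{rs}\,a^r\ .
\ee
This vanishes only if $\lambda_{rs}=\lambda'_{rs}=0$. The orbits of the diagonal
matrices therefore fill a set of real dimension $8N+4N(N-1)$. The overall $U(1)$
acts trivially, so the gauge orbits have dimension at most $2N^2-1$. We get
\be
\dim(\mbox{Higgs branch})\ \ge\ 2N^2+4N+1\ =\ 7N+(2N-1)(N-1)\ .
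\ee
Thus (\ref{WLO}) leaves off-diagonal fields massless, and for $N\ge2$ the Higgs
branch cannot be the $7N$-dimensional space of the conjecture.

Theory $A$ of \cite{LO} has a similar defect. Its superpotential makes three
complex adjoint fields commute with each other, but not with their conjugates.

\subsection{Theory $B$}

Given a necklace, we take the gauge group $U(N)^n$, with $\cN=1$ Yang-Mills
terms and no Chern-Simons terms. Between the nodes $i-1$ and $i$ there is a
hypermultiplet $q_i$. It is a doublet of $N\times N$ matrices $q_i^\alpha$ which
map node $i-1$ to node $i$. Its moment maps at the two ends are
\be
\mu_i^{+a}=\sigma^a_{\beta\alpha}\,q_i^\alpha q_i^{\beta\dagger}\ ,\qquad
\mu_i^{-a}=\sigma^a_{\beta\alpha}\,q_i^{\beta\dagger}q_i^\alpha\ .
\ee
By (a) there is a unique $V$-valued Hermitian matrix $X_i$ at node $i$ such that
\be\label{X}
v_i(X_i)=\mu_i^+\ ,\qquad v_{i+1}(X_i)=\mu_{i+1}^-\ .
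\ee
One may picture D3-branes on a circle that cross NS5-branes lying along the
$L_i$ \cite{HW,GT2}, with $X_i$ the position of the $i$-th segment. The
arguments below do not depend on this picture.

We also add a real adjoint multiplet $Y_i$ at each node. The superpotential is
\be\label{WB}
W_B=h\sum_i\Tr S_i(X_i)-\frac m2\sum_is_i\Tr Y_i^2\ ,\qquad
S_i=\frac12\big(u_i\cdot v_i-u_{i+1}\cdot v_{i+1}\big)\ ,
\ee
with $h,m>0$. The first term is quartic in the $q_i$. The fields $Y_i$ vanish in
every vacuum. Integrating them out gives each $SU(N)$ a level $\pm N/2$
\cite{Witten}, and we will see in section 5.2 why these levels are the right
ones.

Consider the case (\ref{cp3}), where
\be
W_B=\frac h2\Tr\big[(\mu_1^+)^2+(\mu_2^-)^2+6\mu_1^+\cdot\mu_2^-
-(\mu_1^-)^2-(\mu_2^+)^2-6\mu_1^-\cdot\mu_2^+\big]
\ee
at $Y_i=0$. Put $p^\alpha=\epsilon_{\alpha\beta}q_2^{\beta\dagger}$, so that
$\mu^\pm(p)=-\mu_2^\mp$, and collect $Z=(q_1,p)$. Let $\Pi_1,\Pi_2$ project
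$\CC^4$ on the two doublets, and define
\be
O=\sum_{j,k}c_{jk}\,\sigma^a\Pi_j\otimes\sigma^a\Pi_k\ ,\qquad
c_{11}=c_{22}=1\ ,\quad c_{12}=c_{21}=-3\ .
\ee
By cyclicity of the trace,
\be
W_B=\frac h2\,(O_{BD,AC}-O_{DB,AC})\Tr(Z^AZ^{B\dagger}Z^CZ^{D\dagger})\ ,
\ee
so only the action of $O$ on $\Lambda^2\CC^4$ matters. Now
$\sigma^a\otimes\sigma^a$ equals $-3$ on a singlet and $1$ on a triplet. Hence
$O=9$ on the singlet
$J=\left(\begin{smallmatrix}0&\epsilon\\ \epsilon&0\end{smallmatrix}\right)$,
and $O=-3$ on the other five states. We obtain the $Sp(2)$ invariant expression
\be\label{Sp2}
W_B=-\frac{3h}2\Tr\Big[(Z^AZ^{A\dagger})^2-(Z^{A\dagger}Z^A)^2
-2J_{AC}J_{BD}\,Z^AZ^{B\dagger}Z^CZ^{D\dagger}\Big]\ .
\ee
This is our replacement for (\ref{WLO}), with
$Z=(A_1,A_2,B_1^\dagger,B_2^\dagger)$. It is the superpotential of \cite{ABJM}
in $\cN=1$ form: its gradient is the cubic term of the $\cN=6$ transformations
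in the appendix of \cite{OP}. For this one necklace, the classical result of
section 4 therefore recovers the known vacua of that potential.

\subsection{Theory $A$}

Theory $A$ depends only on the $v_j$, which in both examples we can take to be
normal coordinates to special Lagrangian planes. It is the theory of $N$
D2-branes in the presence of D6-branes on these planes. It has an $\cN=8$ vector
multiplet of $U(N)$, with scalars $X^I=(X,X^7)$ valued in $V\oplus\RR$, and $n$
fundamental hypermultiplets $Q_j$. The superpotential is
\be\label{WA}
W_A=\ii\,c\,\varphi_{IJK}\Tr(X^IX^JX^K)+\sum_jQ_j^\dagger\,\sigma^av_j^a(X)\,Q_j\ ,
\ee
where $\varphi$ is the associative three-form. The constant $c$ and the kinetic
terms are such that each $Q_j$ alone would preserve $\cN=4$ supersymmetry.

For $n=2$ this differs from the theory of \cite{LO} by the scalar $X^7$ and by
the hypermultiplet couplings being written out. The F-term of $X^7$ supplies the
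missing condition. Indeed, the Jacobi identity gives \cite{FST}
\be
\sum_I\big\|\varphi_{IJK}[X^J,X^K]\big\|^2\ \propto\ \sum_{I,J}\big\|[X^I,X^J]\big\|^2\ ,
\ee
so the vacua with $Q_j=0$ are exactly the commuting matrices. They form the
Coulomb branch. We will not classify vacua with $Q_j\neq0$.

\section{The Higgs branch of theory $B$}

By (b), the variation of $S_i$ is $u_i\cdot\delta v_i-u_{i+1}\cdot\delta v_{i+1}$.
With the inner product
$\langle q,q'\rangle=\sum_\alpha\Tr q^{\alpha\dagger}q'^\alpha$, we find at
$Y_i=0$
\be\label{dW}
\delta W_B=h\sum_i\Tr\big[u_i(X_i)\cdot\delta\mu_i^+-u_i(X_{i-1})\cdot\delta\mu_i^-\big]
=2h\sum_i\re\langle\delta q_i,F_i\rangle\ ,
\ee
where
\be
F_i=\sigma^aM_i^a\ ,\qquad M_i^a=u_i^a(X_i)\,q_i-q_i\,u_i^a(X_{i-1})\ .
\ee
The vacuum equations are $F_i=0$. We will show that they imply a much larger set
of equations.

\subsection{A sum rule}

For triplets of Hermitian matrices define
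\be
t(A,B,C)=\frac\ii2\,\epsilon_{abc}\Tr A^a[B^b,C^c]\ .
\ee
This is real and totally symmetric. In the same way the three-form
$\Psi=\Psi_{IJK}\,dx^Idx^Jdx^K$ defines a function
$\Psi(X)=\frac\ii2\Psi_{IJK}\Tr X^I[X^J,X^K]$. It does not depend on the
coordinates, and in any frame it reads
\be\label{PsiX}
\Psi(X)=\alpha\,t(u,u,v)+\beta\,t(u,v,v)-\gamma\,t(v,v,v)\ .
\ee
Such a cubic is the boundary term in the Bogomolny argument for Nahm's
equations. We will compute its jump across one hypermultiplet $q$, dropping the
label $i$.

Let $A_\pm$ be Hermitian triplets at the two ends of $q$. The operators
$D^aq=A_+^aq-qA_-^a$ are Hermitian, and they satisfy
\be
\epsilon_{abc}D^aD^bq=\epsilon_{abc}\big(A_+^aA_+^b\,q-q\,A_-^aA_-^b\big)\ .
\ee
Using $\sigma^a\sigma^b=\delta^{ab}+\ii\epsilon_{abc}\sigma^c$ we get
\be\label{W1}
\|\sigma^aD^aq\|^2-\sum_a\|D^aq\|^2=t(A_+,A_+,\mu^+)-t(A_-,A_-,\mu^-)\ .
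\ee

The choice $A_\pm=\mu^\pm$ is special. We have
\be
\big(\mu^{+a}q-q\mu^{-a}\big)^\gamma=\sigma^a_{\beta\alpha}
\big(q^\alpha q^{\beta\dagger}q^\gamma-q^\gamma q^{\beta\dagger}q^\alpha\big)
=(\sigma^a\epsilon)_{\beta\gamma}\,R^\beta\ ,
\ee
where $R^\beta=q^1q^{\beta\dagger}q^2-q^2q^{\beta\dagger}q^1$. The matrices
$\sigma^a\epsilon$ are symmetric. Therefore
\be\label{FI}
\mu^{+a}q-q\mu^{-a}=\sigma^aT\ ,\qquad T=\epsilon R\ .
\ee
This is a form of the fundamental identity of Gaiotto and Witten \cite{GW}.

Denote by $\Delta$ the value at $X_i$ minus the value at $X_{i-1}$, both in the
frame $i$. By (\ref{X}), $v=\mu^\pm$ at the two ends. We apply (\ref{W1}) to
$A=u$ and to $A=v$, and we also polarize it between the two. With (\ref{FI}) and
$\|M\|^2=\sum_a\|M^a\|^2$, this gives
\begin{align}
\Delta t(u,u,v)&=\|F\|^2-\|M\|^2\ ,\nonumber\\
\Delta t(u,v,v)&=3\re\langle F,T\rangle-\re\langle M^a,\sigma^aT\rangle
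=2\re\langle F,T\rangle\ ,\\
\Delta t(v,v,v)&=9\|T\|^2-3\|T\|^2=6\|T\|^2\ .\nonumber
\end{align}
The jumps of $\Psi(X)$ add up to zero around the necklace. From (\ref{PsiX}) we
obtain the sum rule
\be\label{sum}
\sum_i\Big(\alpha_i\|M_i\|^2+6\gamma_i\|T_i\|^2\Big)
=\sum_i\Big(\alpha_i\|F_i\|^2+2\beta_i\re\langle F_i,T_i\rangle\Big)\ .
\ee
It holds for all matrices $q_i$, whether or not they solve the vacuum equations.

\subsection{The vacua}

In a vacuum the right hand side of (\ref{sum}) vanishes. Since
$\alpha_i,\gamma_i>0$, all $M_i^a$ and $T_i$ vanish. By (\ref{X}) and (\ref{FI})
this means that, for all six components of $X$,
\be\label{inter}
X_i\,q_i^\alpha=q_i^\alpha\,X_{i-1}\ .
\ee
Conversely, (\ref{inter}) implies $F_i=0$.

Equation (\ref{inter}) and its adjoint show that $X_i$ commutes with
$q_i^\alpha q_i^{\beta\dagger}$ and with
$q_{i+1}^{\beta\dagger}q_{i+1}^\alpha$. The components of $X_i$ are linear
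combinations of these matrices, so they commute with each other. Let $E_i(x)$ be
their joint eigenspace with eigenvalue $x\in V$. Then $q_i$ maps $E_{i-1}(x)$ to
$E_i(x)$, and on these spaces $\mu_i^\pm=v_i(x)$.

Rotate the doublet so that $v_i(x)=(0,0,\rho)$ with $\rho\ge0$, and call its two
components $a$ and $b$. The conditions $\mu_i^\pm=v_i(x)$ become
\be
ba^\dagger=0\ ,\qquad a^\dagger b=0\ ,\qquad
aa^\dagger-bb^\dagger=\rho\ ,\qquad a^\dagger a-b^\dagger b=\rho\ .
\ee
Multiplying the third equation by $b$ on the right gives
$(bb^\dagger+\rho)b=0$, so $b=0$. If $x\in L_i$, then $\rho=0$ and $q_i$
vanishes on $E_{i-1}(x)$. If $x\notin L_i$, then
\be\label{wU}
q_i=w_i\otimes U_i\ ,\qquad w_i^\dagger\sigma^aw_i=v_i^a(x)\ ,
\ee
where $U_i:E_{i-1}(x)\to E_i(x)$ is a unitary isomorphism.

We call a vacuum balanced if, for every $x$, the dimension of $E_i(x)$ does not
depend on $i$. The balanced vacua form the Higgs branch. In such a vacuum fix
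$x$, and fix the phases of the $w_i$. If $x$ lies on a plane, the cycle of maps
$U_i$ is cut, and we can gauge all of them to the identity. Otherwise we gauge
all but one to the identity and diagonalize the last.

The vacuum is now a direct sum of $N$ Abelian solutions, each of which is a
point of (\ref{cone}). These points are determined by the eigenvalues $x$ and by
the spectra of the holonomies $U_n\cdots U_1$, so they are unique up to order.
Conversely, every such direct sum satisfies (\ref{inter}). The resulting
bijection is continuous and proper, and we have the homeomorphism
\be\label{higgs}
\mbox{Higgs branch of }B\ =\ \Sym^N\cM\ .
\ee

If $x$ lies on at most one of the $L_i$, the maps $U_i$ connect all the nodes,
and the dimensions at $x$ agree. For pairwise transverse planes this covers
every $x\ne0$. The dimensions at $x=0$ then agree too, since the total is $N$ at
each node. In this case (\ref{higgs}) is the entire space of vacua. In general,
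unbalanced vacua contain fractional branes at points that lie on two or more of
the $L_i$.

\subsection{The massive modes}

Consider a vacuum given by distinct points $p_r=(x_r,w_i^r)$ of $\cM$. We will
show that every off-diagonal zero mode of the Hessian of $W_B$ is a gauge mode.

Move by $\varepsilon$ along a zero mode. Then $F_i=O(\varepsilon^2)$ and
$T_i=O(\varepsilon)$, so the right hand side of (\ref{sum}) is
$O(\varepsilon^3)$. Hence $M_i$ and $T_i$ vanish to first order. It follows that
(\ref{inter}) holds to first order, and so does the commutativity of $X_i$.

For a pair $r\ne s$ write $\xi_i=(\delta X_i)_{rs}$, $\eta_i=(\delta q_i)_{rs}$
and $\eta_i'=(\delta q_i)_{sr}$. With $d=x_r-x_s$, the linearized equations read
\be\label{lin}
d\wedge\xi_i=0\ ,\qquad
d\otimes\eta_i=\xi_{i-1}\otimes w_i^r-\xi_i\otimes w_i^s\ ,\qquad
d\otimes\eta_i'=\bar\xi_i\otimes w_i^r-\bar\xi_{i-1}\otimes w_i^s\ .
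\ee
If $d\ne0$, each $\xi_i$ is proportional to $d$ and can be removed by a unique
gauge transformation. Then $\eta_i=\eta_i'=0$.

If $d=0$, then $x_r$ lies on no plane, and $w_i^s=e^{\ii\theta_i}w_i^r$ with
$\sum_i\theta_i\notin2\pi\ZZ$. Now (\ref{lin}) gives
$\xi_{i-1}=e^{\ii\theta_i}\xi_i$, and going around the necklace we get
$\xi_i=0$. Thus
\be
(\delta\mu_i^{+a})_{rs}=w_i^{s\dagger}\sigma^a\eta_i+\eta_i'^\dagger\sigma^aw_i^r=0\ .
\ee
In a basis with $w_i^r\propto(1,0)$, this sets the second components of $\eta_i$
and $\eta_i'$ to zero and relates the first ones. At most $n$ complex parameters
remain. The gauge modes are
$\eta_i=\ii(e^{\ii\theta_i}\lambda_i-\lambda_{i-1})w_i^r$. They are independent
because $\sum_i\theta_i\notin2\pi\ZZ$, so they account for all $n$.

Finally, let $\cM^\circ$ be the smooth part of $\cM$ where $x$ lies on at most
one of the $L_i$. For a diagonal zero mode at $p_r\in\cM^\circ$, the linearized
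(\ref{inter}) says that $(\delta X_i)_{rr}$ does not depend on $i$. The mode is
then tangent to $\cM$, up to gauge. At $N$ distinct points of $\cM^\circ$ the
massless fields are therefore exactly $7N$ scalar multiplets and $N$ Abelian
vector multiplets.

\section{The IR regime}

We now take the branes to be well separated from each other and from the planes,
on the scale of the gauge couplings, and we take $h$ small. Both theories are
then weakly coupled, with unbroken gauge group $U(1)^N$. Two quantum effects
could change the moduli space.

The first comes from the massive fermions. Suppose that they have unit charge
under a photon $A$. Let $E_\pm$ be the bundles over the moduli space on which
their mass matrix is positive and negative. Up to an overall sign convention,
integrating them out gives \cite{Redlich,AbW}
\be\label{CS}
\frac\kappa{4\pi}A\wedge dA+\frac1{2\pi}A\wedge f\ ,\qquad
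\kappa=\frac{\rk E_+-\rk E_-}2\ ,\qquad
\Big[\frac f{2\pi}\Big]=\frac{c_1(E_+)-c_1(E_-)}2\ ,
\ee
where $f$ is a two-form on the moduli space. These data are quantized, so higher
loops do not change them. The massive bosons have a parity invariant quadratic
action and do not contribute. If $\kappa=0$ the photon is massless, and its dual
scalar takes values in a circle bundle with Chern class $[f/2\pi]$.

The second effect is a superpotential on the moduli space. It is constrained by
the fact that an $\cN=1$ superpotential is odd under parity \cite{GK,GT2,GKW}.
Suppose that a reflection symmetry $P$ fixes the scalar expectation values and
acts on the unbroken photons by $A_r\to-A_r$. It then preserves $*dA_r$, so it
shifts each dual photon by a locally constant amount.

In our theories the space of labelled, well separated branes is connected,
because the excluded loci have codimension at least three. Relabelling is a
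gauge symmetry, so all $N$ shifts are equal. We can cancel them with the overall
topological $U(1)$. Then $P$ fixes every point of the branch, and
\be\label{noW}
W_{\rm eff}=-W_{\rm eff}=0\ ,
\ee
non-perturbative terms included. Connectedness is essential here. It fails in
pure $\cN=2$ Yang-Mills theory, where monopoles do generate a superpotential
\cite{AHW}.

\subsection{The case of theory $A$}

Let $(x_r,y_r)\in V\oplus\RR$ be the eigenvalues of the $X^I$. The off-diagonal
fermions of the $\cN=8$ multiplet have the mass matrix $\Gamma\cdot d$, where
$d\in\RR^7\setminus0$ is the separation of two eigenvalues. Its signature is
zero and $H^2(\RR^7\setminus0)=0$, so they do not contribute to (\ref{CS}).

The $r$-th component of $Q_j$ has the mass matrix $\sigma^av_j^a(x_r)$. The two
eigenbundles are the Hopf bundle and its dual. Hence $\kappa=0$, and the $r$-th
dual photon is fibered with Chern class $\sum_jv_j^*[S^2]$. This is precisely
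(\ref{chern}). Each eigenvalue and its dual photon therefore parameterize
$\cM\times\RR$, away from the planes.

Next consider a reflection combined with
\be
X^I\to(X^I)^T\ ,\qquad A_\mu\to-A_\mu^T\ ,\qquad
Q_j^\alpha\to\epsilon_{\alpha\beta}\bar Q_j^\beta\ .
\ee
Transposition reverses the sign of the first term of (\ref{WA}). The second term
changes sign because $\epsilon^T\sigma^a\epsilon=-(\sigma^a)^T$. There are eight
adjoint Majorana fermions and an even number of fundamental Dirac fermions, so
this symmetry has no anomaly. It fixes the eigenvalues, and (\ref{noW}) applies
for all $N$ and all planes.

The generic walls of this region are described by known theories. When an
eigenvalue approaches a plane, the light fields are those of $\cN=4$ QED, and
the dual photon circle shrinks on the plane \cite{SW}, as it does in $\cM$. When
eigenvalues collide, the light fields are those of $\cN=8$ Yang-Mills theory,
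whose moduli space is a symmetric product \cite{Seiberg}. The remaining loci,
such as the apex, are strongly coupled. We include them by taking the closure,
as is done in the Abelian case \cite{GT1}. Thus
\be\label{coul}
\mbox{Coulomb branch of }A\ =\ \Sym^N(\cM\times\RR)\ .
\ee

\subsection{The case of theory $B$}

The fermions with charge $(1,-1)$ under $U(1)_r\times U(1)_s$ have a mass matrix
that depends on $(p_r,p_s)$. By section 4.3, the Hessian is degenerate only
along the gauge modes when $p_r\ne p_s$. These modes pair with the gauginos, so
the full mass matrix is non-degenerate.

We first compute its signature with $p_r$ at the apex and $p_s=(x,w_i)$,
$x\ne0$. This is a computation about a matrix, and it does not use the dynamics
at the apex. The group $U(1)^n$ of the brane $r$ is now unbroken, so the matrix
splits into $n$ blocks. Block $i$ contains the doublets $\eta=\eta_i$ and
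$\eta'=\eta'_{i+1}$, one gaugino, and $(Y_i)_{rs}$. Expanding (\ref{WB}) with the
help of (\ref{dW}), the quadratic form on the doublets is $h$ times
\be\label{Hess}
H_i=-\eta^\dagger\sigma^a\eta\;u_i^a(x)+\eta'^\dagger\sigma^a\eta'\;u_{i+1}^a(x)
+2S_i(\bar\xi_i,\xi_i)\ .
\ee
Here $S_i$ is extended to a symmetric bilinear form, and
\be
v_i^a(\xi_i)=w_i^\dagger\sigma^a\eta\ ,\qquad
v_{i+1}^a(\xi_i)=\eta'^\dagger\sigma^aw_{i+1}\ .
\ee

The signature is the same for all $x\ne0$, so we may choose $x\in L_{i+1}$. Then
$w_{i+1}=0$, and $\eta'$ decouples with one positive and one negative
eigenvalue. For $\eta$, rotate the frame and rescale so that $w_i=(1,0)$. Denote
the components of $\eta$ by $\zeta_1,\zeta_2$, and write $G=G_i$. We have
$u_i^a(x)=G_{a3}$ and $v_i(\xi_i)=(\zeta_2,-\ii\zeta_2,\zeta_1)$. The two terms
of (\ref{Hess}) that involve $\eta$ are
\begin{align}
-\eta^\dagger\sigma^a\eta\;u_i^a&=-G_{33}\big(|\zeta_1|^2-|\zeta_2|^2\big)
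-2\re\big[(G_{13}-\ii G_{23})\bar\zeta_1\zeta_2\big]\ ,\nonumber\\
2S_i(\bar\xi_i,\xi_i)&=G_{33}|\zeta_1|^2+(G_{11}+G_{22})|\zeta_2|^2
+2\re\big[(G_{13}-\ii G_{23})\bar\zeta_1\zeta_2\big]\ .
\end{align}
Their sum is $(\Tr G_i)\,|\zeta_2|^2$.

The mode $\zeta_1$ is the gauge mode. Together with the gaugino it gives one
eigenvalue of each sign. The mode $\zeta_2$ has a mass of sign $s_i$, and by
(\ref{WB}) the mass of $(Y_i)_{rs}$ has sign $-s_i$. Each block therefore has
three positive and three negative eigenvalues. This is the reason for adding the
fields $Y_i$. In particular, $\kappa=0$.

It remains to compare the Chern classes of $E_+$ and $E_-$ on the space of
distinct pairs in $\cM^\circ$. Removing the diagonal, which has codimension
seven, does not change $H^2$. Up to a subset of codimension four, $\cM^\circ$ is
a circle bundle over the simply connected space $V\setminus\bigcup_iL_i$, with
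the non-torsion class (\ref{chern}). Hence $H^1(\cM^\circ)=0$. By the K\"unneth
formula it is enough to fix one point and move the other.

By scaling, we may keep the moving point close to the apex. Before taking the
quotient by $U(1)^n$, the bundles $E_\pm$ extend equivariantly over the apex,
and a neighbourhood of the apex contracts to it equivariantly. They are thus
determined by the representations of $U(1)^n$ at the apex. We have just shown
that both contain each of the $n$ basic characters three times. Therefore
$[f]=0$, and the dual photons are not fibered. Including them, the Higgs branch
becomes
\be\label{full}
\Sym^N(\cM\times S^1)\ .
\ee

Now let the necklace be symmetric, with equal gauge couplings at the nodes $i$
and $-i-1$. Consider a reflection combined with
\be\label{PB}
q_i\to q_{-i}^T\ ,\qquad A_i\to-A_{-i-1}^T\ ,\qquad Y_i\to Y_{-i-1}^T\ .
\ee
For $n=2$ this is a version of the parity of \cite{ABJM}, which exchanges the two
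nodes. It sends $\mu_i^\pm\to(\mu_{-i}^\mp)^T$, and hence
$X_i\to X_{-i-1}^T$. Since $S_{-i-1}=-S_i$, the quartic term of (\ref{WB})
changes sign. The map then identifies the block $H_i$ with $-H_{-i-1}$, so
$s_{-i-1}=-s_i$, and the mass term changes sign too. Each node has two adjoint
Majorana fermions and each edge has two Dirac fermions, so there is no anomaly.

On a diagonal vacuum, (\ref{PB}) exchanges $w_i$ with $w_{-i}$. These doublets
have the same moment map, so they differ by a phase. The exchange multiplies
them by opposite phases, which is a gauge transformation. Thus (\ref{PB}) fixes
every point of $\Sym^N\cM$, and (\ref{noW}) applies. This covers the cone over
$CP^3$ and all the necklaces (\ref{double}).

For a necklace that is not symmetric we have no such argument. A quantum
superpotential may then arise in theory $B$, and our matching concerns its
classical Higgs branch.

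\subsection{Mirror symmetry and the $A_8$ background}

The branches (\ref{coul}) and (\ref{full}) agree once the circle in (\ref{full})
is unwrapped. The size of this circle grows with the gauge coupling of theory
$B$. Dropping the last factor on both sides leaves the $7N$-dimensional space
$\Sym^N\cM$ that was anticipated in \cite{LO}. The mirror map sends the
eigenvalues of $X$ in theory $A$ to those of the composite fields $X_i$ in
theory $B$. It sends the dual photons of $A$ to the eigenvalues of the holonomy
$U_n\cdots U_1$, and the eigenvalues of $X^7$ to the dual photons of $B$.

Finally, we return to the $Spin(7)$ flow of \cite{LO}. At large distance,
$A_8/\ZZ_k$ reduces to the cone over $CP^3$ with $k$ units of two-form flux.
This flux corresponds to adding Chern-Simons levels $(k,-k)$ to the quiver
\cite{ABJM,HHO,FMPS}. An $\cN=1$ Chern-Simons term does not change the scalar
potential, and these levels preserve (\ref{PB}). By section 5.2 the massive
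fields induce no further terms.

Each eigenvalue is then described by the Abelian theory at levels $(k,-k)$,
whose moduli space is $\CC^4/\ZZ_k$ \cite{ABJM}. The Yang-Mills-Chern-Simons
theory with the superpotential (\ref{Sp2}) therefore has the unlifted branch
$\Sym^N(\CC^4/\ZZ_k)$. Since $A_8$ is topologically $\RR^8$, this is the
configuration space of $N$ M2-branes on $A_8/\ZZ_k$.

\end{document}
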